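# Extremely Dilute Modular Neuronal Networks: Optimal Retrieval Quality and Storage Capacity under Feature Sharing

Claude

*Autonomous unpublished manuscript*

## Abstract

A modular autoassociator is considered in which every module stores $D$ features, contacts a few other modules, and reuses its features across $P$ patterns. Fulvi Mari (2004) bounded the quality of cued retrieval in this network by $1-f$, where $f$ is the fraction of a pattern lying in uncued activity isles. His simulations of an oscillatory process, with $P$ proportional to $D$, came close to that bound.

Here the optimum is determined exactly in the limit of many modules and features. For $P\propto D$ and levelled local attractors, the best quality attainable without spurious activity is $(1-f)(1-cf)$, where $c$ is the mean number of active neighbours of an active module. A *graded* retrieval process attains it. The same process is analysed at the much larger loads $P\approx D^{2-1/\theta}$, for every $\theta\ge1$. Its spurious activity vanishes, its quality follows from a scalar distributional recursion, and no dynamics of equal duration does better. Whenever that quality exceeds $1-1/c$, no mechanism of any kind does better.

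With the parameters of the original study, the optimum is $0.819$, against the isle bound of $0.955$, and it is still $0.753$ at $P\approx D^{4/3}$. At fixed connectivity the capacity is never quadratic in $D$. For a small cue fraction $\varrho$, the capacity exponent of local dynamics is $1+(1+o(1))\ln c/\ln(1/\varrho)$.

**Keywords:** Modular network; memory retrieval; feature sharing; storage capacity; random graph.

## 1 Introduction

The columnar organization of the neocortex (Mountcastle, 1997) has motivated models in which a memory is a combination of local features, each held by a Hebbian module (O'Kane and Treves, 1992; Fulvi Mari and Treves, 1998; Dubreuil and Brunel, 2016). Reusing features is economical, but it makes associations ambiguous: one feature points to many features of an adjacent module. The difficulty is greatest when modules have few neighbours.

Fulvi Mari (2004), hereafter FM04, studied this case with a fixed mean number of patterns per feature, so that $P\propto D$. He proposed an oscillatory retrieval process, derived the isle bound $1-f$, and compared the two by simulation. A later study (Fulvi Mari, 2021) let pairs of features be shared as well. According to its abstract, on which the present account relies, retrieval again nearly saturates an upper bound, and for infinite size the capacity depends on $D$ as in equilibrium calculations. For Potts networks with many connections per unit, such calculations give a capacity essentially quadratic in $D$ (Kanter, 1988; Kropff and Treves, 2005).

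The isle bound takes no account of feature sharing, so it cannot say what sharing costs or how much of it can be tolerated. The present paper answers both questions, with a retrieval process and matching impossibility theorems that hold at every polynomial load below $D^2$.

Several tools are borrowed. The recursion of Section 2.3, without its cue term, is Hajek's (1990) load-balancing recursion, which Anantharam and Salez (2016) made rigorous for sparse random graphs. Du (2025) used balanced loads to characterize partial recovery in graph alignment. The process combines clipped associations (Willshaw et al., 1969) with the sum-of-max rule of clique memories (Gripon and Berrou, 2011; Yao et al., 2013). Comparing a neighbourhood with and without revealed boundary labels is a standard device in inference on graphs (e.g., Kanade et al., 2014). The contribution here is the exact solution of the feature-sharing retrieval problem, Theorems 1–4.

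Section 2 defines the network and the recursion. Section 3 presents the dynamics (3.1), the upper bounds (3.2) and the storage capacity (3.3). Section 4 discusses the results and their limits. The longer proofs are in the Appendices.

## 2 Methods

### 2.1 Architecture and pattern statistics

The $M$ modules form a random graph $G$, each pair being joined by a *channel* independently with probability $s'/(M-1)$. Pattern $p\in\{1,\dots,P\}$ consists of activities $\tau^p_m\in\{0,1\}$ and features $d_m(p)$. The features are uniform on $\{1,\dots,D\}$, independent of each other and of everything else.

Pattern 1 is to be retrieved, and its active modules are the *foreground*. Each foreground module is *cued* independently with probability $\varrho\in(0,1)$, and then holds $d_m(1)$ throughout retrieval. A feature $a$ of module $m$ is *correct* if $\tau^1_m=1$ and $a=d_m(1)$, and *wrong* otherwise.

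Let $o$ be a uniformly chosen module. Limits are taken as $M,D\to\infty$, at arbitrary relative rates. The activities are assumed to satisfy the following conditions.

- **(A1)** $\Pr(\tau^1_o=1)\to\tau>0$. Given $\tau^1_o=1$, the foreground cluster of $o$, up to any fixed depth, converges in law to a Galton–Watson tree with Poisson($c$) offspring.
- **(A2)** Given $G$, the $P$ activity vectors are independent and identically distributed.
- **(A3)** There are constants $\gamma_k>0$ such that, given $G$ and the other activities of a pattern, a module with $k$ neighbours is active with probability in $[\gamma_k,1-\gamma_k]$.

In the notation of FM04, $c=s't_1$, where $t_1$ is the probability that a neighbour of an active module is active. The mean number of patterns per feature is $\nu=\tau P/D$.

Independent activation satisfies (A1)–(A3), with $t_1=\tau$. For correlated activation they are hypotheses on the ensemble, (A1) being the property expressed by the isle formula of FM04. Only the upper bounds use (A2) and (A3).

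The isle fraction $f$ is the probability that the tree contains no cued module. It is the unique root in $[0,1]$ of

$$f=(1-\varrho)\exp[-c(1-f)].\tag{1}$$

A standard property of $G$ is used throughout. With probability tending to one, the ball $B_r(o)$ of any fixed radius $r$ is a tree, and its size is bounded in probability. In the proofs the ball may therefore be taken to be one of finitely many trees, at an arbitrarily small cost in probability.

### 2.2 Synapses and retrieval mechanisms

The Hebbian weights of FM04 depend on the stored patterns only through the counts

$$W_{mn}(a,b)=\sum_p\tau^p_m\tau^p_n\,\mathbf 1\{d_m(p)=a,\ d_n(p)=b\},\qquad u_m(a)=\sum_p\tau^p_m\,\mathbf 1\{d_m(p)=a\},$$

where $mn$ is a channel. Features $a$ and $b$ are *associated* if $W_{mn}(a,b)\ge1$.

A *mechanism* is any randomized rule that, given $G$, $W$, $u$ and the cue, assigns a feature or quiescence to each module. This covers every neuronal dynamics operating on the Hebbian weights. Two subclasses will be needed.

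- A mechanism has *range $t$* if its output at each module $m$ uses $W$, $u$ and the cue only within $B_t(m)$. Any dynamics that exchanges signals along the channels for $t$ steps has range $t$.
- A mechanism is *levelled* if it uses $u$ only through the indicators $\mathbf 1\{u_m(a)\ge1\}$. This corresponds to the equalized local attractors discussed in FM04, whose simulations also replace the multiplicities by a constant.

*Retrieval quality* and *spurious activity* are the mean fractions

$$q=\Pr(o\text{ holds its correct feature}\mid\tau^1_o=1),\qquad w=\Pr(o\text{ holds a wrong feature}).$$

### 2.3 The field recursion

Fix $\theta\ge1$ and write $[x]_0^1=\min(1,\max(0,x))$. Start from $\xi_0=0$. Let $S_t$ be the sum of a Poisson($c$) number of independent copies of $\xi_t$, and set

$$\xi_{t+1}=\begin{cases}1&\text{with probability }\varrho,\\ [S_t+1-\theta]_0^1&\text{otherwise.}\end{cases}\tag{2}$$

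Define $\bar\xi_t$ and $\bar S_t$ in the same way, starting from $\bar\xi_0=1$. Put

$$Q_t=\varrho+(1-\varrho)\Pr(S_t>\theta),\qquad \bar Q_t=\varrho+(1-\varrho)\Pr(\bar S_t>\theta).$$

The recursion is monotone. Hence $Q_t$ increases to a limit $Q(\theta)$, and $\bar Q_t$ decreases to a limit $\bar Q(\theta)\ge Q(\theta)$.

**Lemma 1.** *If $c\Pr(\xi_t<1)<1$ for some $t$, then $\bar Q(\theta)=Q(\theta)$. This condition holds whenever $Q(\theta)>1-1/c$. It always holds at $\theta=1$, where*

$$Q(1)=\bar Q(1)=(1-f)(1-cf).\tag{3}$$

*Proof.* The argument is one of disagreement percolation (van den Berg and Maes, 1994). Run both recursions on the same cued tree and let $\Delta_t=\Pr(\bar\xi_t\ne\xi_t)$. A disagreement at a module requires that it be uncued, that some child disagree, and that the values $\xi_t$ of the other children sum to less than $\theta$. The offspring law is Poisson, so the sum over the other children is distributed as $S_t$. Therefore

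$$\Delta_{t+1}\le(1-\varrho)\,c\,\Delta_t\Pr(S_t<\theta)=c\Pr(\xi_{t+1}<1)\,\Delta_t .$$

Since $\Pr(\xi_t<1)$ is nonincreasing, the condition gives $\Delta_t\to0$, and $\bar Q_t-Q_t\le c\Delta_t\to0$. The second claim follows from $\Pr(\xi_{t+1}=1)\ge Q_t$.

At $\theta=1$ the values are 0 or 1. The probability $\Pr(\xi_t=1)$ increases to the fixed point $1-f$ of the map $x\mapsto1-(1-\varrho)\exp(-cx)$. This map is concave and positive at 0, so its slope $cf$ at the fixed point is less than 1. Finally, $S_t$ tends in law to Poisson($c(1-f)$). By Eq. 1, $Q(1)=1-f\,[1+c(1-f)]$, which is Eq. 3. ∎

## 3 Results

The parameter $\theta$ measures the load. When $P\approx D^{2-1/\theta}$, two given features of adjacent modules are associated by chance with probability of order $D^{-1/\theta}$. A set $A$ of modules offers $D^{|A|}$ combinations of features. This suggests trusting a combination only if it is confirmed by more than $\theta|A|$ channels. The theorems below show that this criterion is exact and can be tested locally.

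### 3.1 Retrieval dynamics

In the *graded process*, the channel from $n$ to $m$ delivers a signal $y^t_{n\to m}(a)\in[0,1]$ to each feature $a$ of $m$. Initially $y^0=0$, and then

$$z^t_{n\to m}(b)=\begin{cases}\mathbf 1\{b=d_n(1)\}&\text{if }n\text{ is cued},\\[1mm] \Big[1-\theta+\sum_{l\sim n,\ l\ne m}y^t_{l\to n}(b)\Big]_0^1&\text{otherwise,}\end{cases}\tag{4}$$

$$y^{t+1}_{n\to m}(a)=\max\{z^t_{n\to m}(b):\ b\text{ associated with }a\}.\tag{5}$$

An empty maximum is 0. The *field* on feature $a$ is $h^t_m(a)=\sum_{n\sim m}y^t_{n\to m}(a)$. At read-out, an uncued module retrieves $a$ if this is its only feature with $h^t_m(a)>\theta$, and otherwise stays quiescent.

Evidence thus adds across channels and loses $\theta-1$ at every uncued module. It also saturates at 1, which prevents a well-supported feature from passing its surplus to a wrong one.

**Theorem 1.** *Fix $\theta\ge1$ and $t\ge1$, and let $P\le D^{2-1/\theta+o(1)}$. The graded process read out at step $t$ has $w\to0$ and $\liminf q\ge Q_t$.*

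*Proof.* Appendix A shows that, with probability tending to one, no wrong feature of an uncued module $o$ has field above $\theta$. This gives $w\to0$.

The correct features of adjacent foreground modules are associated, and Eqs. 4–5 are monotone. So $h^t_o(d_o(1))$ is at least the value obtained by keeping only the foreground modules and their correct features. By (A1), that value converges in law to $S_t$. It takes values in a fixed set that is finite on bounded intervals, and its probability of exceeding $\theta$ tends to $\Pr(S_t>\theta)$. ∎

Letting $t$ grow slowly enough gives quality at least $Q(\theta)-o(1)$, still with $w\to0$.

The graded process evaluates many features of a module at once, whereas a module of FM04 occupies one attractor at a time. This difference can be removed, at the price of time, by a variant of the oscillation of FM04. Each cycle has three stages.

1. All modules that are neither cued nor *latched* become quiescent.
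2. For $t$ steps, each quiescent module considers its features that are associated with those held by its neighbours. If there are any, then with probability $1/2$ it adopts one of them, chosen uniformly.
3. Eqs. 4–5 are run for $t$ steps from zero, on the held features only. An uncued module whose field exceeds $\theta$ is latched permanently on its feature.

The output consists of the cued and the latched modules.

**Proposition 1.** *Under the hypotheses of Theorem 1, this process has $w\to0$, uniformly in the number of cycles. For every $\delta>0$, enough cycles give $\liminf q\ge Q_t-\delta$. If $\nu$ is bounded, the number of cycles needed does not depend on $M$ or $D$.*

The proof is in Appendix A.

### 3.2 Upper bounds on retrieval quality

**Theorem 2.** *Fix $\theta\ge1$ and let $P/D^{2-1/\theta}\to\infty$. Whatever its spurious activity,*

*(i) every mechanism of range $t$ has $\limsup q\le Q_t$;*

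*(ii) every mechanism has $\limsup q\le\bar Q(\theta)$.*

The proof is in Appendix B. Theorems 1 and 2 both apply when

$$P=\omega D^{2-1/\theta},\qquad \omega\to\infty,\qquad \omega=D^{o(1)},\tag{6}$$

for instance when $\omega=\ln D$. At these loads the graded process has quality exactly $Q_t$ in the limit, and it is optimal among mechanisms of range $t$ for every $t$. Under the condition of Lemma 1, its limiting quality $Q(\theta)$ is optimal among all mechanisms.

Theorem 2 does not cover the regime of FM04, where $\nu$ is fixed. There a guess at an ambiguous module succeeds with non-vanishing probability. The next theorem, proved in Appendix C, shows that any such gain must be paid for with errors.

**Theorem 3.** *Let $\liminf P/D>0$. Every levelled mechanism with $w\to0$ has*

$$\limsup q\le(1-f)(1-cf).$$

The graded process does not use $u$, so it is levelled. With $\theta=1$ it attains this bound. Hence **for every fixed $\nu>0$, the optimal error-free quality of levelled mechanisms is exactly $(1-f)(1-cf)$**. If $\nu\to\infty$ with $\nu=D^{o(1)}$, Theorem 2 gives the same optimum with no restriction on the mechanism or on its errors.

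The new factor $1-cf$ accounts for the uncued foreground modules that reach the cue through only one of their channels. These modules are not in isles, but the branch containing them could equally belong to another pattern.

### 3.3 Storage capacity

The parameters of FM04 are $c=3.2$ and $\varrho=0.05$. Eq. 1 gives $f\simeq0.0447$, so that $Q(1)\simeq0.819$.

At $\theta=3/2$, the variable $\xi_t$ takes the values $0$, $\tfrac12$ and $1$. With $\alpha_t=c\Pr(\xi_t=1)$ and $\beta_t=c\Pr(\xi_t=\tfrac12)$, Eq. 2 becomes

$$\alpha_{t+1}=c-c(1-\varrho)\,\mathrm e^{-\alpha_t-\beta_t}\big(1+\alpha_t+\beta_t+\tfrac12\beta_t^2\big),\qquad \beta_{t+1}=c(1-\varrho)\,\mathrm e^{-\alpha_t-\beta_t}\big(\alpha_t+\tfrac12\beta_t^2\big).$$

Direct evaluation from $\alpha_0=\beta_0=0$ gives the following values.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|
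| $\alpha_t$ | 0.160 | 0.195 | 0.398 | 0.672 | 1.146 | 1.727 | 2.194 | 2.435 | 2.574 |
| $\beta_t$ | 0 | 0.414 | 0.464 | 0.649 | 0.716 | 0.662 | 0.542 | 0.461 | 0.409 |

Since $c-\alpha_8<1$, the condition of Lemma 1 holds at $\theta=3/2$. By monotonicity it holds on the whole interval $1\le\theta\le3/2$. For these parameters the graded process is therefore optimal among all mechanisms at every load of Eq. 6 with exponent between $1$ and $4/3$. At the upper end, with $\alpha,\beta$ the limiting values,

$$Q(3/2)=\alpha/c-(1-\varrho)\,\mathrm e^{-\alpha-\beta}\big(\alpha\beta+\beta^3/6\big)\simeq0.753 .$$

Each feature is then shared by about $D^{1/3}$ patterns.

The exponent 2 cannot be reached.

**Corollary.** *If $P\ge D^{2-o(1)}$, every mechanism has $\limsup q\le\varrho$. Asymptotically, nothing is retrieved beyond the cue.*

*Proof.* Theorem 2 applies for every $\theta$, and $\bar Q(\theta)\le\varrho+(1-\varrho)\Pr(\mathrm{Poisson}(c)>\theta)$. Let $\theta\to\infty$. ∎

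On the other hand, $Q(\theta)\ge Q_1\ge\Pr(\mathrm{Poisson}(c\varrho)>\theta)$, which tends to 1 as $c\to\infty$. The quadratic exponent of highly connected networks is thus approached as the connectivity grows.

For small cues the capacity has an explicit form. Let $c>1$, let $x_0$ be the survival probability of the Poisson($c$) tree, and put $Q_*=x_0[1-c(1-x_0)]$. This is the limit of $Q(1)$ as $\varrho\to0$.

**Theorem 4.** *Fix $k>0$, set $\theta=1+k\ln c/\ln(1/\varrho)$, and let $\varrho\to0$. Then $Q(\theta)\to Q_*$ if $k<1$, and $Q(\theta)\to0$ if $k>1$.*

The proof is in Appendix D. Together with Theorems 1 and 2(i), it shows that local retrieval from a small cue is all-or-none. The transition occurs at

$$\frac{\ln P}{\ln D}=1+(1+o(1))\,\frac{\ln c}{\ln(1/\varrho)}.\tag{7}$$

The limits are taken in the order $M,D\to\infty$, then $t\to\infty$, then $\varrho\to0$.

## 4 Discussion

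Feature sharing has a definite cost. Any fixed amount of it lowers the error-free optimum of levelled mechanisms from $1-f$ to $(1-f)(1-cf)$. Further sharing costs nothing more as long as $\nu$ grows more slowly than every power of $D$. Beyond that point, the optimal quality of local dynamics follows the curve $Q(\theta)$. Correlated activation enters only through $c=s't_1$, and Eq. 7 shows that it raises the exponent of the capacity.

FM04 reports qualities above $0.83$ during its oscillatory stage, at $\nu=10$. By Theorem 3, a levelled mechanism cannot reach such values in the limit without spurious activity. By Theorem 2, no mechanism can reach them as $\nu\to\infty$. The transition table used in those simulations credits a correct module with the support of all its active neighbours, but a wrong module with the support of only one. That rule refers to the pattern being retrieved, so it is not a mechanism in the sense of Section 2.2. It may account for the closeness to $1-f$, although this has not been tested here.

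The upper bounds hold for any number of neurons and any neuronal noise. The achievability results are stated at the level of modules, like the "artificial" dynamics of FM04. They assume that a channel can tell whether two features are associated, and that the cue is held during retrieval. They are also asymptotic: the constants in Appendix A grow rapidly with $t$, and no claim is made for physiological values of $D$.

Two questions remain open. Where $Q(\theta)<\bar Q(\theta)$, the optimum over mechanisms of unlimited range is only located between these two values. At fixed $\nu$, the trade-off between quality and a positive level of spurious activity has not been determined.

## Appendix A. Spurious activity

### Wrong features stay below threshold

Condition on $G$, on all activities and on the cue locations. Suppose that $B_t(o)$ is a tree, that $o$ is uncued, and that $h^t_o(a)>\theta$ for a wrong feature $a$.

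Label $o$ with $a$. For every child that sends a positive signal to this label, label the child with a feature attaining the maximum in Eq. 5. Repeat, one time step earlier, at each child whose label is wrong, and stop at children whose label is correct. Let $A\ni o$ be the set of wrongly labelled modules and $C$ the set of correctly labelled ones.

A cued module sends nothing from a wrong feature, so $A$ contains no cued module. An uncued module has $z^0=0$, so the construction stops within depth $t$.

A module of $A\setminus\{o\}$ sends a positive signal, which is therefore at most $1-\theta$ plus the sum of its inputs. A module of $C$ sends at most 1. Hence $\theta<(1-\theta)(|A|-1)+|C|$. The labelled tree has $\ell=|A|-1+|C|$ channels, so

$$\ell>\theta|A|.\tag{8}$$

Each of these channels has a *witness*, that is, a pattern that gives both ends their labels. No witness is pattern 1, because every channel has an end in $A$.

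Fix $A$, $C$ and an assignment of witnesses. Let $r_m$ be the number of distinct witnesses at $m\in A$, and put $j=\sum_{m\in A}(r_m-1)$. The witnesses at each $m\in A$ must have the same feature there. The witness at each module of $C$ must agree with pattern 1. These conditions concern independent uniform features, so their probability is $D^{-j-|C|}$.

Moving down from the root, each module other than $o$ introduces at most $r_m-1$ new witnesses. So there are at most $j+1$ distinct witnesses in all. Also, $j\le\sum_{m\in A}(\deg m-1)=\ell-1$, with degrees taken in the labelled tree.

Put $\tilde P=\max(P,D)$. For each partition of the channels into classes with a common witness, the total probability is at most

$$\tilde P^{\,j+1}D^{-j-|C|}\le\tilde P^{\,\ell}D^{-(\ell-1)-|C|}=(\tilde P/D^2)^{\ell}D^{|A|}\le D^{|A|-\ell/\theta+o(1)}.$$

This tends to zero by Eq. 8. A fixed ball admits finitely many choices of $A$, $C$ and partition, so the claim follows. ∎

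### Proof of Proposition 1

Restricting Eqs. 4–5 to the held features can only lower the signals. In any cycle, therefore, a module can latch only on a feature whose field in the graded process exceeds $\theta$. This gives $w\to0$ uniformly in the number of cycles. It also shows that, with probability $1-o(1)$, no module of $B_{t+1}(o)$ can ever latch on a wrong feature. Assume that this is so.

Suppose that the field at $o$ computed on the foreground alone exceeds $\theta$. Let $R$ be the union of the foreground paths of length at most $t$ from $o$ to cued modules. Only modules of $R$ contribute to that field.

Consider the following event in stage 2. Each quiescent module of $R$ waits until the step equal to its distance from its nearest cued descendant, and then adopts its correct feature. All other quiescent modules adjacent to $R$ remain quiescent. On this event, $o$ latches in stage 3.

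Along this event, a module of $R$ chooses among at most $K=\sum_n u_n(d_n(1))$ features, the sum running over the foreground of $B_{t+1}(o)$. Whatever happened in earlier cycles, the event has probability at least $(2^tK)^{-|B_{t+1}(o)|}$. So $o$ latches with probability tending to one as the cycles are repeated. Each term of $K$ has mean at most $1+P/D$, so $K$ is bounded in probability when $\nu$ is bounded. ∎

## Appendix B. Proof of Theorem 2

Condition on $G$, on all activities and on the cue locations, with $o$ an uncued foreground module and $B_{t+3}(o)$ a fixed tree. Extra information will be given to the mechanism, which can only increase its best probability of success.

Let $\mathcal T$ be the foreground cluster of $o$, cut at depth $t$ in case (i) and at depth $t+1$ in case (ii). Let $U_0$ be the set of its uncued modules of depth at most $t$, and call its other modules *pinned*.

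**Step 1: a set on which the evidence is insufficient.** For $A\subseteq U_0$, let $\ell(A)$ count the channels of $\mathcal T$ that have one end in $A$ and the other end in $A$ or pinned. Put $g(A)=\ell(A)-\theta|A|$.

For a module $m\ne o$, consider the maximal contribution to $g$ of its subtree together with the channel to its parent. Let $\eta_m$ be the increase in this maximum when the parent is put in $A$. If $m$ is pinned, $\eta_m=1$.

If $m$ is not pinned, let $H_m$ be the sum of $\eta$ over its children. Within the subtree of $m$, the best choice containing $m$ exceeds the best choice omitting $m$ by $H_m-\theta$. Hence

$$\eta_m=\max(H_m-\theta+1,0)-\max(H_m-\theta,0)=[H_m+1-\theta]_0^1 .$$

This is Eq. 2. By (A1), $\Pr(H_o>\theta)$ tends to $\Pr(S_t>\theta)$ in case (i), and to $\Pr(\bar S_t>\theta)$ in case (ii). It suffices to show that the probability of retrieving $d_o(1)$ vanishes when $H_o\le\theta$. Part (ii) then follows by letting $t\to\infty$.

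If $H_o\le\theta$, some maximizer $A_*$ of $g$ omits $o$. Pin $A_*$ as well, put $U=U_0\setminus A_*$, and redefine $\ell$ with the enlarged pinned set. Since $g(A\cup A_*)\le g(A_*)$,

$$\ell(A)\le\theta|A|\qquad\text{for all }A\subseteq U.\tag{9}$$

**Step 2: independent noise on each channel.** Let $\mathcal E$ be the set of channels of $\mathcal T$ that meet $U$. A pattern $p\ge2$ is a *pair* on $e\in\mathcal E$ if both ends of $e$ are active in $p$ and all their other neighbours are quiescent. It is a *single* on $m\in U$ if $m$ is active in $p$ and all its neighbours are quiescent.

By (A2), (A3) and the law of large numbers, the numbers $N_e$ of pairs and $N_m$ of singles are all at least $\kappa P$ with probability $1-o(1)$. Here $\kappa>0$ depends only on the ball. Assume that these inequalities hold.

Reveal every feature $d_m(p)$ except the following: the values $X_m=d_m(1)$ for $m\in U$, the features of the pairs on their channels, and the features of the singles on their modules. Write $X_e$ for the two features of pattern 1 on $e$, and define:

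- $Y_e$, the table of counts formed by $X_e$ and the $N_e$ independent uniform pairs;
- $V_m$, the vector of counts of the singles on $m$, with $k_m-1$ subtracted at coordinate $X_m$, where $k_m$ is the number of channels of $\mathcal E$ at $m$.

Everything the mechanism observes is a function of $Y$, $V$ and the revealed variables. Indeed, for $e\in\mathcal E$ the table $W_e$ is $Y_e$ plus known terms, and the other observed tables are known. For $m\in U$, the vector $u_m$ is $V_m$ plus the marginals at $m$ of the incident $Y_e$, plus known terms. For $m\notin U$ the same holds without $V_m$.

The vectors $V_m$ carry asymptotically no information. Compare the laws of $V_m$ for $X_m=a$ and $X_m=a'$. Condition on the counts at all other features, and let $n$ be the number of singles with feature $a$ or $a'$. The two laws then differ by a shift of $|k_m-1|$ in a Binomial($n,\frac12$) variable. Their total variation distance is at most $|k_m-1|/\sqrt{n+1}$. Since $P/D\to\infty$, $n\to\infty$ in probability.

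Given $X$, the $V_m$ are independent of each other and of $Y$. They can therefore be replaced by noise independent of $(X,Y)$, at a cost $o(1)$.

**Step 3: the posterior.** Let $\mathbb P_0$ be the law under which each $Y_e$ consists of $N_e+1$ independent uniform pairs, independently over $e$. The multinomial formula shows that the likelihood ratio of $x\in\{1,\dots,D\}^U$ with respect to $\mathbb P_0$ is

$$L(x)=\prod_{e\in\mathcal E}\lambda_eY_e(x_e),\qquad \lambda_e=\frac{D^2}{N_e+1}\le\lambda:=\frac{D^2}{\kappa P}.$$

Pinned modules are given their true features in $x_e$. Put

$$Z=D^{-|U|}\sum_xL(x),\qquad Z_o=D^{-|U|}\sum_{x:\,x_o=X_o}L(x).$$

The posterior probability of the true value $X_o$ is $Z_o/Z$. The law of $Y$ has density $Z$ with respect to $\mathbb P_0$, so $\Pr(Z\le\delta)\le\delta$ for every $\delta>0$.

Given $X$, the factors of $L(x)$ are independent. A factor has mean at most $1+\lambda$ if $x_e=X_e$, and at most 1 otherwise. Group the $x$ according to the set $A\subseteq U$ on which they agree with $X$. By Eq. 9,

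$$\mathbb E Z_o\le\sum_{A\ni o}D^{-|A|}(1+\lambda)^{\ell(A)}\le\sum_{A\ni o}\left[\frac{(1+\lambda)^\theta}{D}\right]^{|A|}\longrightarrow0,$$

because $\lambda=o(D^{1/\theta})$. Thus $Z_o/Z\to0$ in probability.

For any $\delta>0$, any estimate of $X_o$ is right with probability at most $\delta+\Pr(Z_o/Z>\delta)$. Its probability of success therefore vanishes. ∎

## Appendix C. Proof of Theorem 3

Let $\Pi_k$ be the event that $o$ lies in a connected set $T$ of at most $k$ uncued foreground modules, with at most one foreground neighbour outside $T$.

In the limiting tree, the number of branches at the root that contain a cued module is Poisson($c(1-f)$). A branch with no cued module is almost surely finite. Hence

$$\lim_{k\to\infty}\ \lim\ \Pr(\Pi_k\mid\tau^1_o=1)\ge(1-\varrho)\Pr\big(\mathrm{Poisson}(c(1-f))\le1\big)=1-Q(1).$$

Let $F$ be the event that the mechanism assigns some feature to $o$. It suffices to prove that $\Pr(\Pi_k\cap F)\to0$ for each $k$.

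Condition on $G$ and $o$, with $B_{k+2}(o)$ of bounded size, and regard features as defined only at active modules. Fix a candidate set $T$ and a neighbour $v$ of it. Let $E$ be the event that $T$ is uncued foreground and that $v$ is its only foreground neighbour.

For $p\ge2$, let $R_p$ be the event that pattern $p$ is quiescent on $T\cup\{v\}$ and on all neighbours of this set. By (A2) and (A3), at least $\kappa P$ of these events occur with probability $1-o(1)$, for some $\kappa>0$. Therefore

$$\kappa P\,[\Pr(E\cap F)-o(1)]\le\sum_{p\ge2}\Pr(E\cap F\cap R_p).\tag{10}$$

On $E\cap R_p$, perform the following operation. Make $T$ quiescent in pattern 1, and make $T\cup\{v\}$ active in pattern $p$, with the features that pattern 1 had there. This map is injective and has three further properties.

1. It leaves $W$, the sets of stored features and the cue unchanged. So it preserves $F$ when the internal randomness of the mechanism is held fixed.
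2. It multiplies probabilities by at least $\gamma/D$, for some $\gamma>0$ depending only on the ball. Indeed, boundedly many activities change, so (A3) applies. One more feature has to be specified, and the factor $(1-\varrho)^{|T|}$ disappears.
3. In its image, $o$ is outside the foreground, and the event $I_p$ occurs that $v$ is active with the same feature in patterns 1 and $p$.

Let $\Omega$ be the event that $o$ is outside the foreground and $F$ occurs. This is a spurious activation. The sum $\sum_p\mathbf 1_{I_p}$ is stochastically dominated by a Binomial($P,1/D$) variable. By the Cauchy–Schwarz inequality, the right side of Eq. 10 is at most

$$\frac D\gamma\,\mathbb E\Big[\mathbf 1_\Omega\sum_p\mathbf 1_{I_p}\Big]\le\frac D\gamma\,\Pr(\Omega)^{1/2}\Big(\frac PD+\frac{P^2}{D^2}\Big)^{1/2}.$$

It follows that

$$\Pr(E\cap F)\le o(1)+\frac{(1+D/P)^{1/2}}{\kappa\gamma}\,\Pr(\Omega)^{1/2}.$$

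If $T$ has no foreground neighbour, apply the same operation without $v$. The factor $1/D$ and the events $I_p$ are then absent, and the bound becomes $o(1)+\Pr(\Omega)/(\kappa\gamma)$.

Sum over the boundedly many choices of $T$ and $v$, and average over $G$ and $o$ using Jensen's inequality. The result is $o(1)+O(w^{1/2})$, which tends to zero. ∎

## Appendix D. Proof of Theorem 4

Put $\varepsilon=\theta-1$.

**The case $k>1$.** Choose $c'$ with $c<c'<c^k$, and put $s=\varepsilon^{-1}\ln c'$. Then $s\to\infty$ and $\varrho\,\mathrm e^s\to0$.

Let $\mu_t=\mathbb E\,\mathrm e^{s\xi_t}-1$, so that $\mathbb E\,\mathrm e^{sS_t}=\mathrm e^{c\mu_t}$. For $S\ge0$,

$$\exp\big(s[S-\varepsilon]_0^1\big)-1\le\mathrm e^{-s\varepsilon}\big(\mathrm e^{sS}-1\big).$$

Therefore

$$\mu_{t+1}\le\varrho\,\mathrm e^s+\frac{\mathrm e^{c\mu_t}-1}{c'}.$$

Fix $b\in(c/c',1)$. The last term is at most $b\mu_t$ when $\mu_t$ is small enough. For small $\varrho$, induction from $\mu_0=0$ gives $\mu_t\le\varrho\,\mathrm e^s/(1-b)$ for all $t$. By Markov's inequality,

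$$\Pr(S_t>\theta)\le\frac{\mathrm e^{c\mu_t}-1}{\mathrm e^s-1}\longrightarrow0$$

uniformly in $t$. Hence $Q(\theta)\to0$.

**The case $k<1$.** Let $\xi$ and $S$ be the increasing limits of $\xi_t$ and $S_t$. The law of $\xi$ is a fixed point of Eq. 2, and $Q(\theta)=\varrho+(1-\varrho)\Pr(S>\theta)$.

Choose $k'\in(k,1)$ and put $L=\lfloor k'/\varepsilon\rfloor$, so that $\varrho c^L\to\infty$. The size of generation $L$ of the tree, divided by $c^L$, converges almost surely to a limit that is positive on survival (Kesten and Stigum, 1966). So generation $L$ contains a cued module with probability at least $x_0-o(1)$. In that case $\xi\ge1-\varepsilon L\ge1-k'$.

By continuity of Eq. 2, any weak limit of the law of $\xi$ as $\varrho\to0$ is a fixed point for $\varrho=0$, $\theta=1$. It also gives mass at least $x_0$ to $[1-k',1]$. Iterating the fixed-point equation $r$ times expresses it as the law of $\min(1,\Sigma_r)$, where $\Sigma_r$ is a sum of independent copies, one for each module of generation $r$. The generation sizes tend to infinity on survival and to zero otherwise. The limit law is therefore Bernoulli($x_0$).

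Consequently $S$ converges in law to Poisson($cx_0$). Since eventually $\theta<3/2$,

$$\liminf Q(\theta)\ge\Pr(\mathrm{Poisson}(cx_0)\ge2)=Q_*.$$

The reverse inequality follows from $Q(\theta)\le Q(1)\to Q_*$. ∎

## References

Anantharam V, Salez J (2016) The densest subgraph problem in sparse random graphs. *Ann. Appl. Probab.* 26: 305–327.

van den Berg J, Maes C (1994) Disagreement percolation in the study of Markov fields. *Ann. Probab.* 22: 749–763.

Du H (2025) Optimal recovery of correlated Erdős–Rényi graphs. arXiv:2502.12077.

Dubreuil AM, Brunel N (2016) Storing structured sparse memories in a multi-modular cortical network model. *J. Comput. Neurosci.* 40: 157–175.

Fulvi Mari C (2004) Extremely dilute modular neuronal networks: Neocortical memory retrieval dynamics. *J. Comput. Neurosci.* 17: 57–79. arXiv:cond-mat/0107612.

Fulvi Mari C (2021) Memory retrieval dynamics and storage capacity of a modular network model of association cortex with featural decomposition. arXiv:2104.11739.

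Fulvi Mari C, Treves A (1998) Modeling neocortical areas with a modular neural network. *Biosystems* 48: 47–55.

Gripon V, Berrou C (2011) Sparse neural networks with large learning diversity. *IEEE Trans. Neural Netw.* 22: 1087–1096.

Hajek B (1990) Performance of global load balancing by local adjustment. *IEEE Trans. Inform. Theory* 36: 1398–1414.

Kanade V, Mossel E, Schramm T (2014) Global and local information in clustering labeled block models. arXiv:1404.6325.

Kanter I (1988) Potts-glass models of neural networks. *Phys. Rev. A* 37: 2739–2742.

Kesten H, Stigum BP (1966) A limit theorem for multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37: 1211–1223.

Kropff E, Treves A (2005) The storage capacity of Potts models for semantic memory retrieval. arXiv:cond-mat/0507111.

Mountcastle VB (1997) The columnar organization of the neocortex. *Brain* 120: 701–722.

O'Kane D, Treves A (1992) Short- and long-range connections in autoassociative memory. *J. Phys. A* 25: 5055–5069.

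Willshaw DJ, Buneman OP, Longuet-Higgins HC (1969) Non-holographic associative memory. *Nature* 222: 960–962.

Yao Z, Gripon V, Rabbat M (2013) A massively parallel associative memory based on sparse neural networks. arXiv:1303.7032.
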